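\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Th}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Example}[subsection]{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ind}{\mathrm{ind}}
\renewcommand\labelenumi{\rm (\roman{enumi})}

\begin{document}

\title[Conic bundles and finite groups on Severi--Brauer varieties]{Conic bundle structures and finite groups of birational automorphisms of Severi--Brauer varieties}
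\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Severi--Brauer variety over a field of characteristic zero is birational to a conic bundle if and only if its algebra is not a division algebra of odd prime power degree. If the exponent of the algebra equals its index, the same condition is equivalent to the existence of a birational involution. We also show that $(\Z/n\Z)^3$ acts birationally on the Severi--Brauer variety of any cyclic algebra of degree $n\geqslant 3$ over a field with a primitive $n$-th root of unity. For a division algebra this group has no faithful biregular action.
\end{abstract}

\maketitle

\section{Introduction}

A projective space has many birational fibrations and many birational automorphisms of finite order. Its twisted forms may lose most of them.

\begin{definition}
A \textit{Severi--Brauer variety of degree $n\geqslant 2$} over a field $\F$ is a variety $V$ that becomes isomorphic to $\PP^{n-1}$ over an algebraic closure of $\F$. It corresponds to a central simple algebra $A$ of dimension $n^2$. We call $V$ \textit{minimal} if $A$ is a division algebra.
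\end{definition}

For surfaces both the birational models and the finite groups of birational automorphisms are well understood (see~\cite{Weinstein}, \cite{Shramov2}, \cite{Sonina2}). We single out two facts.

\begin{Th}\label{th:surfaces}
Let $V$ be a minimal Severi--Brauer surface over a field $\F$ of characteristic zero.
\begin{enumerate}
\item {\rm(\cite{Weinstein}, \cite{Shramov1})} The surface $V$ is not birational to a conic bundle, and $\Bir(V)$ has no elements of order $2$.
\item {\rm(\cite{Vikulova}; the first examples are in~\cite{Shramov3})} If $\F$ contains a primitive cube root of unity, then $\Bir(V)\supset(\Z/3\Z)^3$.
\end{enumerate}
\end{Th}

In higher dimensions the work on finite groups has concentrated on the group $\Aut(V)\simeq A^*/\F^*$, see~\cite{ShramovVologodsky}, \cite{Savelyeva}, \cite{Sonina1}, \cite{SerovaVikulova} and~\cite{Samanta}. On the birational side, Koll\'ar~\cite{Kollar} showed that $V$ is ruled if its index is not a prime power, while minimal varieties of prime power degree are not ruled by a theorem of Karpenko~\cite{Karpenko}. This leaves the question of which Severi--Brauer varieties are birational to conic bundles, and which of them have birational involutions. Our first result answers the former question completely, and the latter whenever the exponent of $A$ equals its index.

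\begin{Th}\label{th:main}
Let $V$ be a Severi--Brauer variety over a field of characteristic zero, and let $A$ be its algebra. Consider the following conditions:
\begin{enumerate}
\item $A$ is not a division algebra whose degree is a power of an odd prime;
\item $V$ is birational to a conic bundle;
\item $\Bir(V)\supset(\Z/2\Z)^2$;
\item $\Bir(V)\supset\Z/2\Z$.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)} and {\rm(iv)}. If the exponent of $A$ equals its index, then all four conditions are equivalent.
\end{Th}

The main case is that of a division algebra of degree $2^m\geqslant 8$. A biregular involution exists there exactly when $A$ has a quadratic subfield. In degree $4$ such a subfield is provided by a theorem of Albert~\cite{Albert}. Our construction requires no information about subfields, so it also applies to generic division algebras.

Our second result shows that Theorem~\ref{th:surfaces}(ii), whose proof relies on the geometry of cubic surfaces, has a counterpart in every dimension.

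\begin{Th}\label{th:cyclic}
Let $V$ be the Severi--Brauer variety of a cyclic algebra of degree $n\geqslant 3$ over a field $\F$ of characteristic zero.
\begin{enumerate}
\item If $\F$ contains a primitive $n$-th root of unity, then $\Bir(V)\supset(\Z/n\Z)^3$. If in addition $V$ is minimal, then $\Aut(V)\not\supset(\Z/n\Z)^3$.
\item If the cyclotomic polynomial $\Phi_n$ is reducible over $\F$, then $\Bir(V)\supset(\Z/n\Z)^2$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{cor:number}
Let $p$ be an odd prime, and let $\F$ be a number field such that $\F\cap\Q(\zeta_p)\neq\Q$. Then for every minimal Severi--Brauer variety $V$ of degree $p$ over $\F$ the group $\Bir(V)$ has a finite subgroup that is not isomorphic to a subgroup of $\Aut(V)$.
\end{Cor}

\begin{Remark}
We do not obtain a full list of finite subgroups of $\Bir(V)$; a restriction on their orders is given in Proposition~\ref{prop:orders}. In particular, we do not know whether a birational involution can exist when $A$ is a division algebra of odd prime power degree and smaller exponent. Nor do we know whether the condition on $\F$ in Corollary~\ref{cor:number} is needed for $p\geqslant 5$.
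\end{Remark}

Both constructions come from linear algebra. Take a general $n$-dimensional space of alternating forms in $n$ variables. A general vector lies in the kernel of exactly one of these forms up to scaling, and for even $n$ this kernel is a plane. Thus $\PP^{n-1}$ is swept out by a family of lines, one through a general point. The space of forms can always be chosen so that the family descends to $V$. In the cyclic case $V$ is birational to a norm equation $N(z)=b$. Writing $z$ as a fraction $u/w$ turns it into a hypersurface $N(u)=bN(w)$, on which the Galois group of the cyclic extension acts separately on $u$ and on $w$.

Section~\ref{sec:prelim} recalls the facts about Severi--Brauer varieties that we use. Conic bundles are constructed in Section~\ref{sec:conic}, and norm hypersurfaces are studied in Section~\ref{sec:norm}. Section~\ref{sec:orders} deals with groups of order prime to the degree. The proofs of the results stated above are completed in Section~\ref{sec:proofs}.

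\textbf{Notation.} All fields have characteristic zero. Varieties are geometrically integral, and varieties and maps are defined over $\F$ unless we say otherwise. We write $\Fb$ for an algebraic closure of $\F$, and $\zeta_n$ for a primitive $n$-th root of unity. The space of lines in a vector space $E$ is $\PP(E)$. A variety is \textit{ruled} if it is birational to some $Z\times\PP^1$. A \textit{conic bundle} is a morphism whose generic fiber is a smooth projective geometrically integral curve of genus zero; its base may be a point.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a Severi--Brauer variety of degree $n$ with algebra $A$. It is the variety of $n$-dimensional right ideals of $A$, and also the twist of $\PP^{n-1}$ by a cocycle with values in $\PGL_n$. It has a point over an extension $\K$ if and only if $\K$ splits $A$. The index $\ind(A)$ divides $n$ and is the greatest common divisor of the degrees of the finite splitting fields. These facts can be found in~\cite[Chapters 4 and 5]{GS}.

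A closed subvariety of $V$ is \textit{twisted linear} if it becomes a linear subspace over $\Fb$.

\begin{Th}[{see~\cite{Artin} and~\cite[\S 5.3]{GS}}]\label{th:linear}
A twisted linear subvariety of $V$ is a Severi--Brauer variety with the same Brauer class as $V$. For $1\leqslant d\leqslant n$ such a subvariety of dimension $d-1$ exists if and only if $\ind(A)$ divides $d$.
\end{Th}

\begin{Lemma}\label{lemma:dense}
If $d\leqslant n$ is divisible by $\ind(A)$, then the twisted linear subvarieties of dimension $d-1$ are Zariski dense in the Grassmannian of linear subspaces of that dimension in $V_{\Fb}$.
\end{Lemma}

\begin{proof}
There is at least one by Theorem~\ref{th:linear}. The group $A^*$ is Zariski dense in $(A\otimes\Fb)^*\simeq\mathrm{GL}_n(\Fb)$, which acts transitively on the Grassmannian. So the $A^*$-orbit of this subvariety is dense.
\end{proof}

\begin{Th}[{\cite{Karpenko}}]\label{th:Karpenko}
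If $A$ is a division algebra of prime power degree, then every rational map $V\dashrightarrow V$ is dominant.
\end{Th}

The first case of the next lemma is classical, and the second is due to Koll\'ar~\cite{Kollar}. We include a short proof.

\begin{Lemma}\label{lemma:ruled}
If $A$ is not a division algebra, or if $n$ is not a prime power, then $V$ is ruled.
\end{Lemma}

\begin{proof}
Suppose that $A\simeq\mathrm{Mat}_r(D)$ with $r\geqslant 2$. The matrices $\mathrm{diag}(t,1,\ldots,1)$ define a non-trivial action of $\mathbb{G}_{\mathrm m}$ on $V$. A variety with such an action is ruled by~\cite{Rosenlicht}.

Now let $A$ be a division algebra of degree $n=ab$, where $a>b>1$ are coprime. By the primary decomposition $A$ is a tensor product of algebras of degrees $a$ and $b$. So $V$ is the twist of $\PP(E_1\otimes E_2)$ by a cocycle with values in $\PGL(E_1)\times\PGL(E_2)$, where $\dim E_1=a$ and $\dim E_2=b$. A general tensor lies in $S\otimes E_2$ for a unique $b$-dimensional subspace $S\subset E_1$. Hence $\PP(E_1\otimes E_2)$ is equivariantly birational to the bundle over $\Gr(b,E_1)$ with fibers $\PP(S\otimes E_2)$.

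Let $\K$ be the function field of the twisted Grassmannian. The generic fiber $V'$ of the twisted bundle is a twisted linear subvariety of $V_{\K}$ of dimension $b^2-1$. By Theorem~\ref{th:linear} its index divides $\gcd(b^2,ab)=b$. Thus $V'$ is not minimal, so it is ruled over $\K$ by the first case. Therefore $V$ is ruled.
\end{proof}

Finally, we need a standard bound on abelian groups of biregular automorphisms (cf.~\cite{ShramovVologodsky} and~\cite[Lemma 2.4]{Samanta}).

\begin{Lemma}\label{lemma:aut}
Let $V$ be minimal, and let $\Gamma\subset\Aut(V)$ be a finite abelian group of exponent dividing $n$.
\begin{enumerate}
\item If $\zeta_n\in\F$, then $|\Gamma|\leqslant n^2$.
\item If $n$ is prime and $\zeta_n\notin\F$, then $|\Gamma|\leqslant n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lift each $\gamma\in\Gamma\subset A^*/\F^*$ to an element $e_\gamma\in A^*$. Commutators of the lifts define a pairing of $\Gamma$ with itself, with values in the group $\mu_n(\F)$ of $n$-th roots of unity in $\F$. Let $\Gamma_0$ be its kernel. The elements $e_\gamma$ with $\gamma\in\Gamma_0$ commute, so they generate a subfield $\K\subset A$.

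Assume that $\zeta_n\in\F$. Since $e_\gamma^n\in\F^*$, the extension $\K/\F$ is a Kummer extension. The elements $e_\gamma$, $\gamma\in\Gamma_0$, are eigenvectors of its Galois group with distinct characters. Hence
\begin{equation}\label{eq:kummer}
|\Gamma_0|=[\K:\F]\leqslant n.
\end{equation}
If $\gamma$ runs over representatives of $\Gamma/\Gamma_0$, then $\Gamma$ acts by conjugation on the subspaces $\K e_\gamma$ through distinct characters. So their sum is direct, and $|\Gamma|\leqslant\dim A=n^2$.

Under the assumptions of (ii) the pairing is trivial, so $\Gamma=\Gamma_0$. The degree of $\F(\zeta_n)$ over $\F$ is prime to $n$, so $A$ remains a division algebra over $\F(\zeta_n)$. Applying~\eqref{eq:kummer} over this field, we get $|\Gamma|\leqslant n$.
\end{proof}

\section{Conic bundles}\label{sec:conic}

Families of lines defined by linear systems of alternating forms are classical over algebraically closed fields (see~\cite{DM} and the references there). We need a version that survives an arbitrary twist.

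Let $E$ be a vector space of even dimension $n\geqslant 4$ over $\Fb$. For a subspace $S\subset\Lambda^2E^*$ of dimension $n$ and a non-zero vector $x\in E$, consider the linear map
$$
c_x\colon S\to (E/\Fb x)^*,\qquad \omega\mapsto\omega(x,\cdot\,).
$$
Call the point $[x]\in\PP(E)$ \textit{good for $S$} if $c_x$ is surjective and its kernel, which is then one-dimensional, is spanned by a form of rank $n-2$. A degenerate alternating form on $E$ has rank at most $n-2$. So this is an open condition on the pair $(S,[x])$.

\begin{Lemma}\label{lemma:good}
The subspaces $S$ that have a good point form a non-empty open subset of $\Gr(n,\Lambda^2E^*)$.
\end{Lemma}

\begin{proof}
Only non-emptiness needs a proof. Let $e_1,\ldots,e_n$ be a basis of $E$, and let $\xi_1,\ldots,\xi_n$ be the dual basis. Let $S$ be spanned by the forms $\xi_1\wedge\xi_i$ for $2\leqslant i\leqslant n$ and by
$$
\omega_0=\xi_3\wedge\xi_4+\xi_5\wedge\xi_6+\ldots+\xi_{n-1}\wedge\xi_n.
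$$
The map $c_{e_1}$ sends $\xi_1\wedge\xi_i$ to $\xi_i$ and kills $\omega_0$, which has rank $n-2$. So $[e_1]$ is good for $S$.
\end{proof}

\begin{Prop}\label{prop:even}
Every Severi--Brauer variety of even degree is birational to a conic bundle.
\end{Prop}

\begin{proof}
Let $V$ have degree $n$ and algebra $A$. If $n=2$, then $V$ is a conic, so assume that $n\geqslant 4$. Write $V_{\Fb}=\PP(E)$. The homomorphism $\PGL(E)\to\PGL(\Lambda^2E^*)$ takes the cocycle of $V$ to the cocycle of a Severi--Brauer variety $P$ with $P_{\Fb}=\PP(\Lambda^2E^*)$. A scalar $t$ acts on $\Lambda^2E^*$ as $t^{-2}$, so the Brauer class of $P$ is $-2[A]$. Every field that splits $A$ splits this class. Hence the index of $P$ divides $n$.

Since $n\leqslant\dim\Lambda^2E^*$, Lemmas~\ref{lemma:dense} and~\ref{lemma:good} give a twisted linear subvariety $P'\subset P$ such that $P'_{\Fb}=\PP(S)$, where $S$ has dimension $n$ and has a good point. The rank of a form and the relation $\omega(x,\cdot\,)=0$ are preserved by $\PGL(E)$. Therefore the good points form a non-empty open subset $V^\circ\subset V$ defined over $\F$, and the morphism
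$$
\varphi\colon V^\circ\to P',\qquad [x]\mapsto\ker c_x,
$$
is also defined over $\F$.

Let $Z$ be the open subset of the closure of $\varphi(V^\circ)$ that consists of forms of rank $n-2$. It is geometrically integral and contains $\varphi(V^\circ)$. Consider the subvariety
$$
C=\{([x],[\omega])\in V\times Z \mid \omega(x,\cdot\,)=0\},
$$
again defined over $\F$. Over $\Fb$ the kernels of the forms in $Z$ make up a vector bundle of rank $2$, and $C_{\Fb}$ is its projectivization. Thus $C$ is geometrically integral and $C\to Z$ is a conic bundle.

A good point lies in the kernel of only one point of $\PP(S)$. So the non-empty open subset $C\cap(V^\circ\times Z)$ of $C$ is the graph of $\varphi$. It is isomorphic to $V^\circ$, and hence $C$ is birational to $V$.
\end{proof}

\begin{Remark}
For odd $n$ the kernel of a general degenerate alternating form is one-dimensional, and the same construction gives a birational map $V\dashrightarrow P'$. This agrees with Tregub's theorem~\cite{Tregub} that in odd degree doubling the Brauer class does not change the birational type.
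\end{Remark}

\begin{Prop}\label{prop:odd}
A minimal Severi--Brauer variety of odd prime power degree is not birational to a conic bundle.
\end{Prop}

\begin{proof}
Suppose that such a variety $V$ is birational to a conic bundle over $Z$. Put $\K=\F(Z)$, and let $C$ be the generic fiber. There is a rational map $C\dashrightarrow V_{\K}$, and it is a morphism because $C$ is a smooth curve. The conic $C$ has a point over an extension of $\K$ of degree at most $2$, so the index of $V_{\K}$ divides $2$. This index is also odd, so $V(\K)\neq\varnothing$. We obtain a rational map $Z\dashrightarrow V$. The composition $V\dashrightarrow Z\dashrightarrow V$ is not dominant because $\dim Z<\dim V$. This contradicts Theorem~\ref{th:Karpenko}.
\end{proof}

\section{Norm hypersurfaces}\label{sec:norm}

Throughout this section $\LL/\F$ is a cyclic extension of degree $n$ with norm $N$, and $\sigma$ is a generator of its Galois group. Fix $b\in\F^*$. Let $V$ be the Severi--Brauer variety of the cyclic algebra
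$$
A=\LL\oplus\LL y\oplus\ldots\oplus\LL y^{n-1},\qquad y^n=b,\qquad y\lambda=\sigma(\lambda)y\quad\text{for }\lambda\in\LL.
$$
We regard $\LL$ and its $\F$-subspaces as affine spaces over $\F$. Then $N$ is a form of degree $n$, and $\sigma$ is a linear map that preserves it. Put
$$
H=\{z\in\LL\mid N(z)=b\}.
$$

\begin{Lemma}[{cf.~\cite{Amitsur}}]\label{lemma:H}
The variety $H$ is isomorphic to an open subset of $V$.
\end{Lemma}

\begin{proof}
Passing to annihilators identifies $V$ with the variety of left ideals $I\subset A$ of codimension $n$. Consider the open subset where $A=\LL\oplus I$. For such an ideal, $y$ acts on $A/I\simeq\LL$ by $\lambda\mapsto\sigma(\lambda)z$, where $z$ is the class of $y$. The relation $y^n=b$ gives $N(z)=b$. Conversely, for any $z$ of norm $b$ this formula makes $\LL$ a left $A$-module, and the annihilator $I$ of $1\in\LL$ satisfies $A=\LL\oplus I$. These constructions are mutually inverse and make sense over any commutative $\F$-algebra.
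\end{proof}

Let $U,W\subset\LL$ be $\F$-subspaces such that
\begin{equation}\label{eq:UW}
U\cap W=\F,\qquad U+W=\LL.
\end{equation}
Let $T\subset\PP(\LL)$ be the open subset where $N\neq 0$, and let $B\subset\PP(U)\times\PP(W)$ be the open subset where $N(u)N(w)\neq 0$. The following lemma is a form of the classical uniqueness of rational interpolation.

\begin{Lemma}\label{lemma:fraction}
The morphism $q\colon B\to T$, $([u],[w])\mapsto[u/w]$, is birational.
\end{Lemma}

\begin{proof}
The differential of $q$ at $([1],[1])$ is the map
$$
U/\F\oplus W/\F\to\LL/\F,\qquad (u,w)\mapsto u-w.
$$
It is an isomorphism by~\eqref{eq:UW}, so $q$ is dominant and generically finite. The fiber over a geometric point $[z]$ is an open subset of the projective space $\PP(W_{\Fb}\cap z^{-1}U_{\Fb})$. So a general fiber is a single point.
\end{proof}

Now consider the following open subset of a hypersurface of degree $n$ in $\PP(U\oplus W)\simeq\PP^n$:
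$$
X=\{[u:w]\mid N(u)=bN(w)\neq 0\}.
$$

\begin{Lemma}\label{lemma:X}
The variety $X$ is birational to $V$.
\end{Lemma}

\begin{proof}
The projection $H\to T$ is finite \'etale of degree $n$. The map
$$
X\to B\times_T H,\qquad [u:w]\mapsto\bigl(([u],[w]),\,u/w\bigr),
$$
is an isomorphism with inverse $(([u],[w]),z)\mapsto[zw:w]$. By Lemma~\ref{lemma:fraction} the morphism $q$ is an isomorphism over a dense open subset $T'\subset T$. Hence the preimages of $T'$ in $X$ and in $H$ are isomorphic. They are dense because $X\to B$ and $H\to T$ are \'etale. It remains to apply Lemma~\ref{lemma:H}.
\end{proof}

For a divisor $f$ of the polynomial $t^n-1$, denote by $o(f)$ the order of the group generated by the roots of $f$ in $\Fb^*$.

\begin{Prop}\label{prop:groups}
Suppose that $t^n-1=(t-1)f(t)g(t)$ in $\F[t]$. Then
$$
\Bir(V)\supset\Z/o(f)\Z\times\Z/o(g)\Z\times\mu_n(\F).
$$
\end{Prop}

\begin{proof}
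By the normal basis theorem the characteristic polynomial of $\sigma$ on $\LL$ is $t^n-1$. It has no multiple roots, so
$$
\LL=\F\oplus\ker f(\sigma)\oplus\ker g(\sigma).
$$
The subspaces $U=\F\oplus\ker f(\sigma)$ and $W=\F\oplus\ker g(\sigma)$ are $\sigma$-invariant and satisfy~\eqref{eq:UW}. The eigenvalues of $\sigma$ on $U$ are $1$ and the roots of $f$. Hence $\sigma$ has order $o(f)$ both on $U$ and on $\PP(U)$. In the same way it has order $o(g)$ on $W$ and on $\PP(W)$.

The form $N$ is invariant under $\sigma$ and under multiplication by $\mu_n(\F)$. So the formula
$$
(i,j,\zeta)\cdot[u:w]=[\zeta\sigma^i(u):\sigma^j(w)]
$$
defines an action of $\Z/o(f)\Z\times\Z/o(g)\Z\times\mu_n(\F)$ on $X$ over $\F$. Suppose that $(i,j,\zeta)$ acts trivially. Since $X\to B$ is surjective, $\sigma^i$ acts trivially on $\PP(U)$ and $\sigma^j$ acts trivially on $\PP(W)$. Thus $i=0$ and $j=0$. As $u$ and $w$ are non-zero on $X$, we also get $\zeta=1$. So the action is faithful, and the assertion follows from Lemma~\ref{lemma:X}.
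\end{proof}

\begin{Example}
Let $n=3$ and $\zeta_3\in\F$. Write $\LL=\F(x)$ with $x^3=a\in\F$, and take $U=\langle 1,x\rangle$ and $W=\langle 1,x^2\rangle$. Then the closure of $X$ is the diagonal cubic surface
$$
u_0^3+au_1^3=b\,(w_0^3+a^2w_1^3),
$$
and $(\Z/3\Z)^3$ acts by scaling the coordinates. This recovers Theorem~\ref{th:surfaces}(ii).
\end{Example}

\section{Groups of order prime to the degree}\label{sec:orders}

In this section $A$ is a division algebra whose degree and exponent are both equal to $n=p^m$, where $p$ is a prime, and $V$ is its Severi--Brauer variety. We use a degree formula for the Euler characteristic, in the spirit of~\cite{Zainoulline} and~\cite{Haution}. By convention, a non-dominant map has degree zero.

\begin{Lemma}\label{lemma:degree}
Let $Y$ be a smooth projective variety of dimension $n-1$, and let $h\colon Y\dashrightarrow V$ be a rational map. Then
$$
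\deg h\equiv\chi(Y,\OO_Y)\pmod p.
$$
In particular, $\deg h\equiv 1\pmod p$ if $Y$ is geometrically unirational.
\end{Lemma}

\begin{proof}
Both sides are birational invariants, so by resolution of singularities we may assume that $h$ is a morphism. Let $\mathcal{I}$ be the tautological bundle of right ideals on $V$. Over $\Fb$ it is isomorphic to $\OO(-1)^{\oplus n}$. For $j\geqslant 1$ the space $H^i(Y,h^*\mathcal{I}^{\otimes j})$ is a right module over the algebra $A^{\otimes j}$ of degree $n^j$. So its dimension is divisible by $n^j\,\ind(A^{\otimes j})$. On the other hand, this dimension equals $n^j\dim H^i(Y_{\Fb},h^*\OO(-j))$. Hence the number
$$
Q(j)=\chi(Y_{\Fb},h^*\OO(-j))
$$
is divisible by $\ind(A^{\otimes j})$. For $1\leqslant j\leqslant n-1$ the algebra $A^{\otimes j}$ is not split, because the exponent of $A$ is $n$. So $p$ divides $Q(j)$ for these $j$.

By the Riemann--Roch theorem $Q$ is a polynomial of degree at most $n-1$, whose coefficient at $j^{n-1}$ is $(-1)^{n-1}\deg h/(n-1)!$. Taking the finite difference of order $n-1$, we obtain
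$$
\deg h=\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}Q(j)\equiv Q(0)=\chi(Y,\OO_Y)\pmod p.
$$
If $Y$ is geometrically unirational, then $H^i(Y,\OO_Y)=0$ for $i>0$, and so $\chi(Y,\OO_Y)=1$.
\end{proof}

\begin{Prop}\label{prop:orders}
If $G\subset\Bir(V)$ is a finite group of order prime to $p$, then $|G|\equiv 1\pmod p$. In particular, for odd $p$ every finite subgroup of $\Bir(V)$ has odd order.
\end{Prop}

\begin{proof}
Let $Y$ be a smooth projective model of the field $\K=\F(V)^G$. There is a rational map $\pi\colon V\dashrightarrow Y$ of degree $|G|$, so $Y$ is geometrically unirational. The algebra $A\otimes\K$ is split by the extension $\F(V)$ of degree $|G|$, and its index is a power of $p$. Hence it is split, and there is a rational map $h\colon Y\dashrightarrow V$. Applying Lemma~\ref{lemma:degree} to $h$ and to $h\circ\pi$, we get
$$
\deg h\equiv 1\pmod p,\qquad |G|\cdot\deg h\equiv 1\pmod p.
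$$
This gives the first assertion. For odd $p$ it excludes subgroups of order $2$, which gives the second.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:cyclic}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (i). Then either the degree of $V$ is even, or the hypothesis of Lemma~\ref{lemma:ruled} holds. In the first case (ii) follows from Proposition~\ref{prop:even}. In the second case $V$ is ruled, which also gives (ii). Conversely, (ii) implies (i) by Proposition~\ref{prop:odd}.

Assume (ii), and let $\K$ be the function field of the base of the conic bundle. The generic fiber is isomorphic to a plane conic $\alpha x_0^2+\beta x_1^2+\gamma x_2^2=0$ over $\K$. Changing the signs of the coordinates gives a faithful action of $(\Z/2\Z)^2$ on its function field, which is $\F(V)$. This proves (iii), and hence (iv).

Finally, suppose that the exponent of $A$ equals its index and that (i) fails. Then the degree and the exponent of $A$ are equal to the same power of an odd prime. So (iv) fails by Proposition~\ref{prop:orders}.
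\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cyclic}]
Since $n\geqslant 3$, the polynomial $\Phi_n$ has degree at least $2$. So it is reducible over $\F$ under the hypothesis of either assertion. Let $f$ be an irreducible factor of $\Phi_n$, and define $g$ by $t^n-1=(t-1)fg$. Each of $f$ and $g$ has a primitive $n$-th root of unity among its roots, so $o(f)=o(g)=n$. By Proposition~\ref{prop:groups} we have
$$
\Bir(V)\supset(\Z/n\Z)^2\times\mu_n(\F).
$$
This gives both inclusions. The assertion about $\Aut(V)$ follows from Lemma~\ref{lemma:aut}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
By the Albert--Brauer--Hasse--Noether theorem every central simple algebra over a number field is cyclic (see~\cite{Albert}). If $\zeta_p\in\F$, we apply Theorem~\ref{th:cyclic}(i). Suppose that $\zeta_p\notin\F$. The condition $\F\cap\Q(\zeta_p)\neq\Q$ means that $\Phi_p$ is reducible over $\F$. So $(\Z/p\Z)^2$ is contained in $\Bir(V)$ by Theorem~\ref{th:cyclic}(ii). It is not contained in $\Aut(V)$ by Lemma~\ref{lemma:aut}(ii).
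\end{proof}

\end{document}
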